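\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}^1}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\VV}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[The large box limit of 2D NLS: an elementary proof]{An elementary proof of the large box limit for the 2D cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Faou, Germain and Hani by which the continuous resonant equation approximates the weakly nonlinear cubic Schr\"odinger equation on a two dimensional box of size $L$. All the trilinear estimates come from one lattice point count in a ball of diameter one. The limit equation is obtained by cutting the resonant cone into planes, on which the resonant sum is an ordinary Riemann sum. No M\"obius inversion, divisor bound or circle method is needed. The norms, the rate and the time scale are those of the original theorem, and the smallness condition $\epsilon\ll L^{-1-\gamma}$ is relaxed to $\epsilon\ll (L\log L)^{-1}$.
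\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a periodic domain, small solutions of a nonlinear Schr\"odinger equation cannot disperse away, and over long times their evolution is driven by resonances. Faou, Germain and Hani \cite{FGH} discovered that, for the cubic equation on a large two dimensional box, these resonances add up to a closed equation on $\R^2$. The hard part of their theorem is to estimate certain lattice sums sharply in the size of the box and uniformly in the frequency. The aim of this paper is to show that this takes little more than calculus.

\subsection{The equation and its limit}
Consider
\begin{equation}\label{NLS}\tag{NLS$_\epsilon$}
-i\partial_t u+\Delta u=\epsilon^2|u|^2u,\qquad x\in(\R/L\Z)^2 .
\end{equation}
Let $\Z^d_L=L^{-1}\Z^d$, and write $u(t,x)=L^{-2}\sum_{K\in\Z^2_L}a_K(t)e^{2\pi iK\cdot x+4\pi^2i|K|^2t}$. Since
\[
|K+p|^2-|K+p+q|^2+|K+q|^2-|K|^2=-2\,p\cdot q,
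\]
the profile $a=(a_K)$ solves
\begin{equation}\label{FNLS}
-i\partial_ta=\epsilon^2\NN_t(a,a,a),\qquad
\NN_t(a,b,c)_K=\frac1{L^4}\sum_{p,q\in\Z^2_L}e^{-8\pi^2it\,p\cdot q}\,a_{K+p}\overline{b_{K+p+q}}\,c_{K+q}.
\end{equation}
The main theorem of \cite{FGH}, Theorem 2.4 there, says that $a_K(t)$ stays close to $g(t/T^*,K)$, where
\[
T^*=\frac{\zeta(2)L^2}{2\epsilon^2\log L}
\]
and $g=g(\tau,\xi)$ solves the \emph{continuous resonant} equation
\begin{equation}\label{CR}\tag{CR}
-i\partial_\tau g=\TT(g),\qquad
\TT(g)(\xi)=\int_{-1}^1\int_{\R^2}g(\xi+p)\,\overline{g(\xi+p+\lambda p^\perp)}\,g(\xi+\lambda p^\perp)\,dp\,d\lambda .
\end{equation}
We have written the defocusing sign. In the focusing case the right-hand sides of \eqref{NLS} and \eqref{CR} both change sign, and the theorems below hold with the same proofs.

\subsection{Earlier proofs}
The proof in \cite{FGH} combines a normal form with three lattice estimates, each proved by a different method.
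\begin{itemize}
\item The resonant sum, over $p\cdot q=0$, is bounded by a case analysis that isolates exceptional lattice points depending on $K$ and ends with a sum of greatest common divisors \cite[\S3.2]{FGH}.
\item The sums over $p\cdot q=\mu\neq0$ are bounded using the divisor bound and Jarn\'ik's argument on lattice points of circular arcs \cite[\S3.3]{FGH}.
\item The limit of the resonant sum is found by M\"obius inversion and weighted discrepancy estimates \cite[\S4]{FGH}.
\end{itemize}

Buckmaster, Germain, Hani and Shatah \cite{BGHS} gave a second derivation, based on the circle method of Heath-Brown \cite{HB}; see also Dymov, Kuksin, Maiocchi and Vl\u{a}du\c{t} \cite{DKMV} for weighted sums over quadrics. The results of \cite{BGHS} cover higher dimensions, identify the next term of the expansion, and reach $\epsilon<L^{-\gamma}$ through normal forms of high order. We do not recover these extensions. On the other hand, in dimension two they ask for nine derivatives of $g$, against one in \cite{FGH}, and for faster decay. Finally, Herr and Kwak \cite{HK} proved the sharp $L^4$ Strichartz estimate conjectured in \cite{FGH}, using the Szemer\'edi--Trotter theorem. That estimate bounds resonant sums in $\ell^2$, but does not give their limit. None of these results is used below.

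\subsection{The present proof}
We keep the overall plan of \cite{FGH}, its normal form, and its parametrization of the resonances as $(p,q)=L^{-1}(\alpha J,\beta J^\perp)$, where $J\in\Z^2$ has coprime coordinates. The lattice estimates are simplified in two ways.
\begin{itemize}
\item \underline{The weights are removed before counting.} Since the weights are integrable and vary slowly, it is enough to count points in an arbitrary ball of diameter one. The frequency $K$ then disappears from the problem, and one count handles all values of $p\cdot q$, resonant or not.
\item \underline{The order of summation is reversed.} In \cite{FGH} one fixes $(\alpha,\beta)$ and sums over $J$, which calls for the equidistribution of coprime pairs. We fix $J$ and sum over $(\alpha,\beta)$, which runs over a full lattice. What is left is the sum over $J$ of a function homogeneous of degree $-2$, and the factor $\zeta(2)$ comes from homogeneity alone.
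\end{itemize}

The individual tools are classical. Lemma \ref{lem:weight} is a case of the duality between Wiener amalgams and translation bounded measures \cite{FS}, and localization to unit balls is customary in wave turbulence (see for instance \cite{DH}). Counting along primitive directions, as in Lemma \ref{lem:count}, appears in Bourgain \cite{Bo}. Lemma \ref{lem:visible} is a rigorous version of the familiar heuristic for the density $1/\zeta(2)$ of coprime pairs. Our contribution is to arrange these tools so that nothing else is needed.

\subsection{Organization of the paper}
Section \ref{sec:results} contains the statements. The trilinear bounds are proved in Section \ref{sec:bounds}, the convergence of the resonant sum in Section \ref{sec:limit}, and the approximation theorems in Section \ref{sec:approx}.

\subsection{Notations}
We fix $\sigma>2$. Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\sigma$, and $L\geq e$ is real, unless we say otherwise. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$, and we use the norms
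\[
\|g\|_{X^\sigma}=\|\jb\xi^\sigma g\|_{L^\infty(\R^2)},\qquad \|a\|_{X^\sigma_L}=\sup_{K\in\Z^2_L}\jb K^\sigma|a_K| .
\]
The second norm is applied to continuous functions by restricting them to the lattice. We abbreviate $\NN_t(a,a,a)$ to $\NN_t(a)$, and likewise for other trilinear operators.

A point $J\in\Z^2$ is \emph{visible} if its coordinates are coprime, and $\VV_L$ is the set of visible points with $|J|\leq L$. The only arithmetic fact we need is that each nonzero point of $\Z^2$ is uniquely of the form $dJ$, with $d\geq1$ an integer and $J$ visible. In particular, the integer vectors orthogonal to a visible $J$ are the integer multiples of $J^\perp$. We will often use the bounds
\begin{equation}\label{sums}
\#\VV_L\lesssim L^2,\qquad \sum_{J\in\VV_L}\frac1{|J|}\lesssim L,\qquad \sum_{J\in\VV_L}\frac1{|J|^2}\lesssim\log L,
\end{equation}
which hold even if $J$ runs over all integer points with $0<|J|\leq L$.

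\section{Statement of the results}\label{sec:results}

\subsection{Formal derivation of (CR)}
Define
\begin{align*}
\TT_L(a,b,c)_K&=\frac{\zeta(2)}{2L^2\log L}\sum_{p\cdot q=0}a_{K+p}\overline{b_{K+p+q}}\,c_{K+q},\\
\QQ_t(a,b,c)_K&=\frac1{L^4}\sum_{p\cdot q\neq0}\frac{e^{-8\pi^2it\,p\cdot q}}{-8\pi^2i\,p\cdot q}\,a_{K+p}\overline{b_{K+p+q}}\,c_{K+q},
\end{align*}
where $p,q\in\Z^2_L$. Separating the resonant terms in \eqref{FNLS} gives the exact identity
\begin{equation}\label{split}
\epsilon^2\NN_t=\frac1{T^*}\TT_L+\epsilon^2\,\partial_t\QQ_t .
\end{equation}
The last term oscillates in time and should be negligible. In the variable $\tau=t/T^*$ one therefore expects $-i\partial_\tau a\approx\TT_L(a)$, which becomes \eqref{CR} if $\TT_L\to\TT$. The next two theorems provide the estimates that justify this.

\subsection{Uniform bounds and convergence}

\begin{theorem}[Trilinear bounds]\label{thm:bounds}
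If $a,b,c$ lie in the unit ball of $X^\sigma_L$, then for all $t\in\R$
\[
\|\NN_t(a,b,c)\|_{X^\sigma_L}\lesssim1,\qquad
\|\TT_L(a,b,c)\|_{X^\sigma_L}\lesssim1,\qquad
\|\QQ_t(a,b,c)\|_{X^\sigma_L}\lesssim(\log L)^2 .
\]
\end{theorem}

\begin{theorem}[Limit of the resonant sum]\label{thm:limit}
If $\|g\|_{X^{\sigma+1}}+\|\nabla g\|_{X^{\sigma+1}}\leq1$, then
\[
\|\TT_L(g)-\TT(g)\|_{X^\sigma_L}\lesssim\frac1{\log L}.
\]
\end{theorem}

The bound for $\TT_L$ is that of \cite[Theorem 2.2]{FGH}, and Theorem \ref{thm:limit} is \cite[Theorem 2.3]{FGH}.

\subsection{Approximation theorems}
Let $g$ be a solution of \eqref{CR} on $[0,M]$, understood in the time-integrated sense, with $g(0)=g_0$ and
\begin{equation}\label{B}
B=\sup_{0\leq\tau\leq M}\big(\|g(\tau)\|_{X^{\sigma+1}}+\|\nabla g(\tau)\|_{X^{\sigma+1}}\big)\in(0,\infty).
\end{equation}

\begin{theorem}[Large box]\label{thm:main}
There are constants $c_0,C_0>0$, depending only on $\sigma>2$, with the following property. If $L\geq e$ and
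\begin{equation}\label{small}
\epsilon BL\log L\leq c_0,
\end{equation}
then the solution of \eqref{FNLS} with $a_K(0)=g_0(K)$ exists in $X^\sigma_L$ and satisfies
\begin{equation}\label{main}
\Big\|a(t)-g\Big(\frac t{T^*}\Big)\Big\|_{X^\sigma_L}\leq\frac{2B}{\log L}\,e^{C_0B^2t/T^*}
\qquad\text{for }0\leq t\leq T^*\min\Big(M,\frac{\log\log L}{C_0B^2}\Big).
\end{equation}
In particular, if $0<\gamma<1$, $L>1$ and $\epsilon<c_0\gamma L^{-1-\gamma}B^{-1}$, then
\begin{equation}\label{mainFGH}
\Big\|a(t)-g\Big(\frac t{T^*}\Big)\Big\|_{X^\sigma_L}\leq\frac{2B}{(\log L)^{1-\gamma}}
\qquad\text{for }0\leq t\leq T^*\min\Big(M,\frac{\gamma\log\log L}{C_0B^2}\Big).
\end{equation}
This range is all of $[0,MT^*]$ once $L\geq\exp\exp(C_0\gamma^{-1}MB^2)$.
\end{theorem}

The second assertion is \cite[Theorem 2.4]{FGH}.\footnote{The statement there uses the letter $c$ both for our small constant $c_0\gamma$ and for our large constant $C_0$. Its proof distinguishes the two, as we do. See also Remark \ref{rem:c}.} It follows from the first because $\gamma\log L\leq L^\gamma$, and because the time interval is empty when $1<L<e$. Rescaling gives the companion result \cite[Theorem 2.6]{FGH}.

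\begin{theorem}[Unit torus]\label{thm:torus}
Let $s>1$, $\sigma>s+1$ and $0<\gamma<1$, and let $g$ satisfy \eqref{B}. Let $N>1+CB^{2/(s-1)}$, with $C=C(s,\sigma)$ large enough. Let $v$ solve $-i\partial_tv+\Delta v=|v|^2v$ on $(\R/\Z)^2$, with initial Fourier coefficients $\widehat v(0,k)=N^{-1-s}g_0(k/N)$. Then, with $T_N=\zeta(2)N^{2s}/(2\log N)$,
\[
\Big\|\jb k^s\Big(\widehat v(t,k)-\frac{e^{4\pi^2i|k|^2t}}{N^{1+s}}\,g\Big(\frac t{T_N},\frac kN\Big)\Big)\Big\|_{\ell^2(\Z^2)}\lesssim_s\frac B{(\log N)^{1-\gamma}}
\]
for $0\leq t\leq T_N\min\big(M,\frac{\gamma\log\log N}{C_0B^2}\big)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:bounds}: the trilinear bounds}\label{sec:bounds}

\subsection{Removing the weights}
For $K\in\R^2$ and $z=(p,q)\in\R^4$, set
\[
W_K(z)=\left(\frac{\jb K}{\jb{K+p}\jb{K+p+q}\jb{K+q}}\right)^\sigma .
\]
Uniformly in $K$,
\begin{equation}\label{slow}
W_K(z)\sim W_K(z')\qquad\text{if }|z-z'|\leq1 .
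\end{equation}
Let $U_z\subset\R^4$ be the closed ball of diameter one centered at $z$.

\begin{lemma}\label{lem:weight}
Let $\nu$ be a positive Borel measure on $\R^4$ with $\nu(U_z)\leq A$ for all $z$. Then $\int W_K\,d\nu\lesssim A$, uniformly in $K$.
\end{lemma}

\begin{proof}
By \eqref{slow} and Fubini's theorem,
\[
\int W_K\,d\nu\lesssim\int\!\!\int_{U_z}W_K(z')\,dz'\,d\nu(z)=\int W_K(z')\,\nu(U_{z'})\,dz'\leq A\int_{\R^4}W_K(z')\,dz'.
\]
Since $K=(K+p)-(K+p+q)+(K+q)$, one of these three vectors has length at least $|K|/3$. On the region where a given one does, its bracket absorbs $\jb K$, and we take the other two as variables of integration, with Jacobian one. Hence $\int_{\R^4}W_K\lesssim\big(\int_{\R^2}\jb\xi^{-\sigma}d\xi\big)^2\lesssim1$.
\end{proof}

\subsection{Counting in a ball}
Call $p\in\Z^2_L$ \emph{major} if $Lp=dJ$ with $d\geq1$ and $J\in\VV_L$, and \emph{minor} otherwise. In particular $p=0$ is minor.

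\begin{lemma}\label{lem:count}
Uniformly in $z\in\R^4$ and $\mu\in\R$, the equation $p\cdot q=\mu$ has $O(L^2\log L)$ solutions in $U_z\cap\Z^4_L$, and $O(L^2)$ of them have $p$ minor.
\end{lemma}

\begin{proof}
Each of $p$ and $q$ is confined to a disc of diameter one, which contains $O(L^2)$ points of $\Z^2_L$. So there are $O(L^2)$ solutions with $p=0$.

Now fix $p=dJ/L\neq0$, with $J$ visible. The solutions $q$ lie on a line and differ by integer multiples of $J^\perp/L$, so there are at most $1+\lfloor L/|J|\rfloor$ of them. If $p$ is minor, this number is one, which proves the second claim. For a given $J\in\VV_L$ there are likewise at most $1+L/|J|$ choices of $p$. By \eqref{sums}, the number of solutions with $p$ major is thus at most
\[
\sum_{J\in\VV_L}\Big(1+\frac L{|J|}\Big)^2\lesssim L^2\log L.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}
Each of the three operators has the form
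\[
\sum_{(p,q)\in\Z^4_L}m(p,q)\,a_{K+p}\overline{b_{K+p+q}}\,c_{K+q},
\]
which is at most $\jb K^{-\sigma}\sum|m|W_K$ in modulus. By Lemma \ref{lem:weight}, it suffices to bound the sum of $|m|$ over $U_z\cap\Z^4_L$. For $\NN_t$ this sum is $O(1)$, because $U_z$ contains $O(L^4)$ lattice points. For $\TT_L$ it is $O(1)$ by Lemma \ref{lem:count}. For $\QQ_t$, write $p\cdot q=n/L^2$ with $n\in\Z\setminus\{0\}$. We apply Lemma \ref{lem:count} to each $n$ with $|n|\leq L^2$, and use $|p\cdot q|>1$ at all other points. The sum is then
\[
\lesssim\frac1{L^4}\Big(\sum_{0<|n|\leq L^2}\frac{L^2}{|n|}\,L^2\log L+L^4\Big)\lesssim(\log L)^2 .
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:limit}: the limit of the resonant sum}\label{sec:limit}

We first deduce the theorem from the following lemma, and then prove the lemma. The measure $d\omega$ on $\Ss$ is arc length.

\begin{lemma}\label{lem:visible}
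If $\Phi:\Ss\to\C$ is bounded by $1$ and has Lipschitz constant at most $1$, then
\[
\sum_{J\in\VV_L}\frac1{|J|^2}\,\Phi\Big(\frac J{|J|}\Big)=\frac{\log L}{\zeta(2)}\int_{\Ss}\Phi\,d\omega+O(1).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:limit}}
Fix $K$ and set
\[
F(p,q)=\jb K^\sigma g(K+p)\,\overline{g(K+p+q)}\,g(K+q).
\]
We must show that, uniformly in $K$,
\begin{equation}\label{goal}
S:=\sum_{\substack{p,q\in\Z^2_L\\ p\cdot q=0}}F(p,q)=\frac{2L^2\log L}{\zeta(2)}\int_{-1}^1\int_{\R^2}F(p,\lambda p^\perp)\,dp\,d\lambda+O(L^2).
\end{equation}
Each of $p$ and $q$ is a difference of two of the three arguments of $g$. Therefore $\jb z\lesssim\jb{K+p}\jb{K+p+q}\jb{K+q}$, and the hypothesis on $g$ gives
\begin{equation}\label{F}
\jb z\big(|F(z)|+|\nabla F(z)|\big)\lesssim W_K(z).
\end{equation}
The function $F$ is Lipschitz. We let $|\nabla F(z)|$ denote its pointwise Lipschitz constant, so that \eqref{F} holds at every point.

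\step{Step 1: cutting the cone into planes.}
For $J$ visible, let
\[
\Lambda_J=\big\{L^{-1}(\alpha J,\beta J^\perp):\ \alpha,\beta\in\Z\big\}.
\]
All points of $\Lambda_J$ satisfy $p\cdot q=0$. Conversely, a nonzero solution in $\Z^4_L$ belongs to $\Lambda_J$ for exactly two visible points $J$, which are opposite. If these are not in $\VV_L$, then $p$ is minor. By \eqref{F} and Lemmas \ref{lem:weight} and \ref{lem:count}, the sum of $|F|$ over such solutions is $O(L^2)$. The origin belongs to every $\Lambda_J$, but $\#\VV_L\cdot|F(0)|\lesssim L^2$. Hence
\begin{equation}\label{planes}
S=\frac12\sum_{J\in\VV_L}\sum_{z\in\Lambda_J}F(z)+O(L^2).
\end{equation}

\step{Step 2: a Riemann sum in each plane.}
For $\omega\in\Ss$, the map $(r,\rho)\mapsto(r\omega,\rho\omega^\perp)$ is an isometry of $\R^2$ onto a plane $P_\omega\subset\R^4$. Lemma \ref{lem:weight}, applied to the area measure of this plane, gives
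\begin{equation}\label{plane}
\int_{P_\omega}W_K\lesssim1 .
\end{equation}
Define
\[
\Phi(\omega)=\int_{P_\omega}F=\int_{\R^2}F(r\omega,\rho\omega^\perp)\,dr\,d\rho .
\]
By \eqref{F} and \eqref{plane}, $|\Phi|\lesssim1$. When $\omega$ turns at unit speed, the point $z=(r\omega,\rho\omega^\perp)$ moves at speed $|z|$, so $F(z)$ changes at rate at most $|z||\nabla F(z)|\lesssim W_K(z)$. By \eqref{plane} and Fubini's theorem, $\Phi$ has Lipschitz constant $O(1)$.

Let $J\in\VV_L$ and $\omega=J/|J|$. Then $\Lambda_J$ is a square lattice in $P_\omega$ of mesh $h=|J|/L\leq1$. On the cell centered at $z_0\in\Lambda_J$ we have $|F(z_0)-F(z)|\lesssim hW_K(z)$, by \eqref{F} and \eqref{slow}. Integrating over each cell, summing, and using \eqref{plane}, we find
\[
\sum_{z\in\Lambda_J}F(z)=h^{-2}\big(\Phi(\omega)+O(h)\big)=\frac{L^2}{|J|^2}\,\Phi\Big(\frac J{|J|}\Big)+O\Big(\frac L{|J|}\Big).
\]
We insert this in \eqref{planes}. The errors add up to $O(L^2)$ by \eqref{sums}, and Lemma \ref{lem:visible} yields
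\begin{equation}\label{almost}
S=\frac{L^2\log L}{2\zeta(2)}\int_{\Ss}\Phi\,d\omega+O(L^2).
\end{equation}

\step{Step 3: identifying the integral.}
Let $G(r,\rho)=\int_{\Ss}F(r\omega,\rho\omega^\perp)\,d\omega$. Replacing $\omega$ by $\omega^\perp$ and using $F(p,q)=F(q,p)$ shows that $G(r,\rho)=G(-\rho,r)$. Thus $G$ is invariant under a quarter turn. Now substitute $p=r\omega$ and $\lambda=\rho/r$, so that $dp\,d\lambda=dr\,d\rho\,d\omega$. This gives
\[
\int_{-1}^1\int_{\R^2}F(p,\lambda p^\perp)\,dp\,d\lambda=\int_{|\rho|\leq r}G\,dr\,d\rho=\frac14\int_{\R^2}G\,dr\,d\rho=\frac14\int_{\Ss}\Phi\,d\omega,
\]
where all integrals converge absolutely by \eqref{plane}. So \eqref{almost} is \eqref{goal}.\qed

\subsection{Proof of Lemma \ref{lem:visible}}
Let $H(\xi)=|\xi|^{-2}\Phi(\xi/|\xi|)$. Since $H(dJ)=d^{-2}H(J)$,
\[
\zeta(2)\sum_{J\in\VV_L}H(J)=\sum_{J\in\VV_L}\sum_{d\geq1}H(dJ)=\sum_{\substack{n\in\Z^2\\0<|n|\leq L}}H(n)+\sum_{J\in\VV_L}H(J)\sum_{d>L/|J|}\frac1{d^2}.
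\]
The last term is $\lesssim\sum_{J\in\VV_L}|J|^{-2}\cdot|J|/L\lesssim1$ in modulus, by \eqref{sums}.

Since $|\nabla H(\xi)|\lesssim|\xi|^{-3}$, the value $H(n)$ differs by $O(|n|^{-3})$ from the integral of $H$ over the unit square centered at $n$. These errors are summable. The union of the squares with $0<|n|\leq L$ coincides with the annulus $\{1\leq|\xi|\leq L\}$ outside the two rings $\{\frac12\leq|\xi|\leq1\}$ and $\{L-1\leq|\xi|\leq L+1\}$, and the integral of $|\xi|^{-2}$ over these rings is $O(1)$. Therefore
\[
\sum_{0<|n|\leq L}H(n)=\int_{1\leq|\xi|\leq L}H(\xi)\,d\xi+O(1)=\log L\int_{\Ss}\Phi\,d\omega+O(1),
\]
which proves the lemma.\qed

\section{Proof of the approximation theorems: from (NLS) to (CR)}\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\|\cdot\|$ for the norm of $X^\sigma_L$. We may assume that $B=1$, upon replacing $a$, $g(\tau)$, $\epsilon$, $M$ by $B^{-1}a$, $B^{-1}g(B^{-2}\tau)$, $B\epsilon$, $B^2M$.

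By the bound on $\NN_t$, Picard iteration (with time integrals taken mode by mode) gives a unique local solution of \eqref{FNLS}. It is continuous in $X^\sigma_L$, each of its modes is $C^1$, and it continues as long as $\|a(t)\|$ stays bounded. Note that $\|a(0)\|\leq1$. Suppose that
\begin{equation}\label{boot}
\|a(t)\|\leq4\quad\text{on an interval }[0,T]\subset[0,MT^*].
\end{equation}
No constant below depends on $T$.

\step{Step 1: the non-resonant terms.}
We use \eqref{split} in the integral form of \eqref{FNLS} and integrate by parts in time. This can be done term by term, since for fixed $K$ and $L$ all the sums are dominated by a multiple of $\sum_{\Z^4_L}W_K<\infty$. We obtain
\begin{equation}\label{duhamel}
a(t)=g_0+\frac i{T^*}\int_0^t\TT_L(a(t'))\,dt'+E(t),
\end{equation}
where, with $\dot a=\partial_ta$,
\[
E(t)=i\epsilon^2\Big[\QQ_{t'}(a(t'))\Big]_{t'=0}^{t'=t}-i\epsilon^2\int_0^t\big(\QQ_{t'}(\dot a,a,a)+\QQ_{t'}(a,\dot a,a)+\QQ_{t'}(a,a,\dot a)\big)\,dt' .
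\]
Theorem \ref{thm:bounds} and \eqref{boot} give first $\|\dot a\|\lesssim\epsilon^2$, and then $\|E(t)\|\lesssim\epsilon^2(\log L)^2(1+\epsilon^2t)$. For $t=T^*\tau$ we have $1+\epsilon^2t\leq(1+\tau)L^2/\log L$. Hence, if the constant $c_0$ in \eqref{small} is small enough,
\begin{equation}\label{E}
\|E(T^*\tau)\|\leq C(\epsilon L\log L)^2\,\frac{1+\tau}{\log L}\leq\frac{1+\tau}{\log L}.
\end{equation}

\step{Step 2: Gronwall's lemma.}
Let $b(\tau)=a(T^*\tau)$. Subtracting the integral form of \eqref{CR} from \eqref{duhamel}, we get, on $\Z^2_L$,
\[
b(\tau)-g(\tau)=i\int_0^\tau\big(\TT_L(b)-\TT_L(g)\big)\,d\tau'+i\int_0^\tau\big(\TT_L(g)-\TT(g)\big)\,d\tau'+E(T^*\tau).
\]
The first integrand has norm $O(\|b-g\|)$, by Theorem \ref{thm:bounds} and \eqref{boot}. The second has norm $O(1/\log L)$, by Theorem \ref{thm:limit}. In view of \eqref{E}, the function $D(\tau)=\|b(\tau)-g(\tau)\|+1/\log L$ satisfies
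\[
D(\tau)\leq\frac2{\log L}+C_0\int_0^\tau D(\tau')\,d\tau'
\]
for some $C_0=C_0(\sigma)$. Thus $D(\tau)\leq2e^{C_0\tau}/\log L$, which gives the inequality in \eqref{main} on $[0,T]$.

\step{Step 3: closing the bootstrap.}
If moreover $T\leq T^*C_0^{-1}\log\log L$, then $D\leq2$, and so $\|a(t)\|\leq3$ on $[0,T]$. By continuity, the solution exists and \eqref{boot} holds on the whole interval in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We may assume $N\geq e$, as otherwise the time interval is empty. Define $a$ by
\[
\widehat v(t,k)=N^{-1-s}e^{4\pi^2i|k|^2t}\,a_{k/N}(N^2t).
\]
Then $a$ solves \eqref{FNLS} with $L=N$, $\epsilon=N^{-s}$ and $a_K(0)=g_0(K)$, and we have $T^*=N^2T_N$. Condition \eqref{small} holds for $C$ large, because
\[
BN^{1-s}\log N\leq\frac2{s-1}BN^{-(s-1)/2}\leq\frac2{s-1}C^{-(s-1)/2}.
\]
Finally, $\jb k\leq N\jb{k/N}$ and $\sigma>s+1$, so every $w\in X^\sigma_N$ satisfies
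\[
\sum_{k\in\Z^2}\jb k^{2s}N^{-2-2s}|w_{k/N}|^2\leq\|w\|_{X^\sigma_N}^2\,N^{-2}\sum_{K\in\Z^2_N}\jb K^{2s-2\sigma}\lesssim_s\|w\|^2_{X^\sigma_N}.
\]
It remains to take $w=a(N^2t)-g(t/T_N)$ and apply \eqref{mainFGH}.
\end{proof}

\begin{remark}\label{rem:c}
For the defocusing equation one may even use the single constant $C_0$ in both places in the second part of Theorem \ref{thm:main}, if the factor $2$ in \eqref{mainFGH} is replaced by a constant depending on $\gamma$ and $\sigma$. Indeed, take $B=1$. The hypothesis $\epsilon<C_0L^{-1-\gamma}$ implies \eqref{small} for $L\geq L_0(\gamma,\sigma)$. For $e\leq L\leq L_0$, with constants now depending on $L_0$, we only need $\|a(t)\|\lesssim1$ when $\epsilon\lesssim1$ and $\epsilon^2t\lesssim1$.

This follows from the argument of Brezis and Gallou\"et \cite{BG}. Let $Y=2+\|a\|$. Conservation of mass and energy bounds $\sum\jb K^2|a_K|^2$. Using the Cauchy--Schwarz inequality for $|K|\leq Y^{1/(\sigma-2)}$, and $|a_K|\leq Y\jb K^{-\sigma}$ for larger $K$, we get $(\sum|a_K|)^2\lesssim\log Y$. Placing the weight on the largest frequency in \eqref{FNLS} then gives $\|\dot a\|\lesssim\epsilon^2Y\log Y$. Hence $\log\log Y(t)\leq C(1+\epsilon^2t)$.
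\end{remark}

\begin{thebibliography}{9}

\bibitem{Bo} J. Bourgain, \textit{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{BG} H. Brezis, T. Gallou\"et, \textit{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani, J. Shatah, \textit{Effective dynamics of the nonlinear Schr\"odinger equation on large domains}, Comm. Pure Appl. Math. 71 (2018), 1407--1460. arXiv:1610.03824.

\bibitem{DH} Y. Deng, Z. Hani, \textit{Long time justification of wave turbulence theory}, arXiv:2311.10082.

\bibitem{DKMV} A. Dymov, S. Kuksin, A. Maiocchi, S. Vl\u{a}du\c{t}, \textit{A refinement of Heath-Brown's theorem on quadratic forms}, Sb. Math. 214 (2023), 627--675. arXiv:2110.13873.

\bibitem{FGH} E. Faou, P. Germain, Z. Hani, \textit{The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 29 (2016), 915--982. Numbering refers to arXiv:1308.6267.

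\bibitem{FS} J. Fournier, J. Stewart, \textit{Amalgams of $L^p$ and $\ell^q$}, Bull. Amer. Math. Soc. (N.S.) 13 (1985), 1--21.

\bibitem{HB} D. R. Heath-Brown, \textit{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996), 149--206.

\bibitem{HK} S. Herr, B. Kwak, \textit{Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$}, Forum Math. Pi 12 (2024), e14. arXiv:2309.14275.

\end{thebibliography}
\end{document}
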